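\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The wave equation on $\Z^4$ and Bessel integrals]
{The wave equation on the four-dimensional lattice and Bessel integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bi, Cheng and Hua
that the fundamental solution of the wave equation on $\Z^4$ is
$O(|t|^{-3/2}\log|t|)$, uniformly in space. An exact subordination formula
and one integration by parts bound it by weighted fourth moments of the
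Bessel functions $J_n$. By positivity, the largest of these moments is that
of $J_0$. The proof needs no cutoff, no analysis of critical points and no
separate treatment of the light cone. It gives an explicit constant, and it
covers the Klein-Gordon equation uniformly as the mass tends to zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Many partial differential equations have counterparts on graphs, see e.g.
\cite{B17,Gri18}. This article concerns the discrete wave equation
(DW, in short)
\begin{equation}\label{equ-dw}
\left\{
\begin{aligned}
&\partial_t^2u(x,t)-\Delta u(x,t)=0,\qquad (x,t)\in\Z^d\times\R,\\
&u(x,0)=0,\quad \partial_tu(x,0)=f(x),
\end{aligned}
\right.
\end{equation}
a basic model for small vibrations of a crystal \cite{D93}. Here
$\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$, where the sum runs over the $2d$
nearest neighbours of $x$. With $\T=[-\pi,\pi]$, the $l^2$ solution of
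\eqref{equ-dw} is the convolution of $f$ with the Green's function
\begin{equation}\label{equ-green}
G(x,t)=\frac1{(2\pi)^d}\int_{\T^d}e^{ix\cdot\xi}\,
\frac{\sin(t\omega(\xi))}{\omega(\xi)}\,d\xi,\qquad
\omega(\xi)=\Big(\sum_{j=1}^d(2-2\cos\xi_j)\Big)^{\frac12}.
\end{equation}
The dispersive problem asks how fast $\sup_x|G(x,t)|$ decays. Its answer is
the input for Strichartz estimates and for the small data theory of
nonlinear equations.

For the discrete Schr\"odinger equation (DS) the kernel is a product of
one-dimensional kernels, and A.~Stefanov and P.~G.~Kevrekidis \cite{SK05}
obtained the rate $|t|^{-d/3}$. The discrete Klein-Gordon equation (DKG) was
treated in \cite{SK05} for $d=1$, by V.~Borovyk and M.~Goldberg \cite{BG17}
for $d=2$, and by J.-C.~Cuenin and I.~A.~Ikromov \cite{CI21} for $d=2,3,4$.
The DW has the further difficulty that $\omega$ is singular at the origin.
P.~Schultz \cite{S98} settled the cases $d=2,3$. C.~Bi, J.~Cheng and B.~Hua
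settled $d=4$ in \cite{BCH23} and $d=5$ in \cite{BCH24}. Recently Z.~You and
X.~Zhan \cite{YZ26} found the sharp rate $|t|^{-(2d+1)/6}$ for every
$d\ge5$.

We know of two earlier proofs for $d=4$. The one in \cite{BCH23} classifies
the degenerate critical points of the phase and applies singularity theory
together with V.~N.~Karpushkin's uniform estimates \cite{K83}. The one in
\cite[Corollary 4.3]{YZ26} is simpler, and it is the closest to ours. After
cutting off the low frequencies, You and Zhan use Fourier inversion in the
variable $\omega^2$ to write the kernel as a superposition of products of
one-dimensional integrals. They estimate the density of this superposition
by van der Corput's lemma and nonstationary phase, prove a pointwise bound
of Airy type for each factor, and conclude by H\"older's inequality. Both
proofs quote Schultz's analysis \cite{S98} for the low frequencies and for
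the vicinity of the light cone.

Our purpose is to give an elementary proof of the four-dimensional estimate,
which is \cite[Theorem 1.1]{BCH23}.

\begin{theorem}\label{main-thm}
Let $d=4$. For an absolute constant $C$,
\[
|G(x,t)|\le C(1+|t|)^{-\frac32}\log(2+|t|),\quad
\forall\,(x,t)\in\Z^4\times\R.
\]
More precisely, $|G(x,t)|\le |t|^{-\frac32}(8\log|t|+11)$ whenever
$|t|\ge1$.
\end{theorem}

\begin{remark}
The optimality of this rate is recorded in \cite[Remark 1.2]{BCH23} on the
basis of \cite{K94}. That lower bound is a separate statement, and it is not
reproved here.
\end{remark}

The proof has three steps. First, a classical integral expresses
$e^{it\omega}/\omega$ exactly through the Schr\"odinger multipliers
$e^{is\omega^2/2}$, $s>0$. It is valid down to zero frequency, so nothing
has to be cut off. Second, one integration by parts in $s$ reduces the
theorem to a bound, uniform in $n\in\Z$, for
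\begin{equation}\label{equ-moment}
\int_0^\infty J_n(s)^4\,\frac{s\,ds}{(s^2+t^2)^{3/4}},
\end{equation}
where $J_n$ is the Bessel function. Third, we read $s\,ds$ as the radial
measure on $\R^2$. The function $(|y|^2+t^2)^{-3/4}$ on $\R^2$ is a positive
superposition of Gaussians, and this forces \eqref{equ-moment} to be largest
at $n=0$. It remains to use $|J_0(s)|\le\min\{1,s^{-1/2}\}$.

Compared with \cite{YZ26}, the first two steps replace both Schultz's
estimates and the analysis of the density
\cite[Lemmas 3.1--3.3]{YZ26}. The third step replaces the analysis at the
turning points \cite[Lemmas 4.1 and 4.2]{YZ26}. All points $x\in\Z^4$ are
handled at once.

The ingredients have the following origins. The idea of bounding the wave
kernel by an integral of a product of one-dimensional kernels, with the
logarithm coming from a fourth power, is due to You and Zhan \cite{YZ26}.
Related factorizations appear in \cite{KM17,Chen26} for the resolvent and in
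\cite{Cheng26} for a fourth-order equation. Subordination of wave
propagators to Schr\"odinger propagators was used in other settings by
P.~D'Ancona, V.~Pierfelice and F.~Ricci \cite{DPR10} and by D.~M\"uller and
A.~Seeger \cite{MS15}. The third step is the majorant principle of
G.~H.~Hardy and J.~E.~Littlewood for even exponents \cite{HL35}, which is
familiar in Fourier restriction to the circle, see e.g. \cite{CFOT17}.
Logarithmic bounds for fourth moments of $J_n$, uniform in $n$, are also
known, see e.g. \cite[Appendix A]{Cha26}. Our contribution is the direct
reduction of the whole kernel to \eqref{equ-moment}, whose weight admits the
majorant principle.

The same argument applies to the DKG $\partial_t^2u-\Delta u+m^2u=0$, whose
dispersion relation is $\omega_m=(m^2+\omega^2)^{1/2}$.

\begin{theorem}\label{thm-mass}
Let $d=4$ and $M>0$. There is $C=C(M)$ such that for $0\le m\le M$ and
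$k\in\{0,1\}$,
\[
\left|\int_{\T^4}e^{ix\cdot\xi+it\omega_m(\xi)}\,
\frac{d\xi}{\omega_m(\xi)^k}\right|
\le C(1+|t|)^{-\frac32}\log(2+|t|),\quad\forall\,(x,t)\in\Z^4\times\R.
\]
\end{theorem}

For a fixed positive mass this is the four-dimensional rate of \cite{CI21}.
The case $m=k=0$ is the decay estimate on which the Strichartz estimates of
\cite[Section 5.2]{BCH23} are based.

Section \ref{sec-preli} introduces the kernel of the DS and estimates
\eqref{equ-moment}. Theorem \ref{main-thm} is proved in Section
\ref{sec-pf}, and Theorem \ref{thm-mass} in Section \ref{sec-mass}. From now
on $d=4$.

\section{Preliminaries}\label{sec-preli}

\subsection{Basics on Bessel functions and the DS}\label{ssec-basics}
For $n\in\Z$ and $s\in\R$, let
\[
J_n(s):=\frac1{2\pi}\int_\T e^{in\theta-is\sin\theta}\,d\theta .
\]
This function is real and $|J_n|\le1$. A translation in $\theta$ gives
\begin{equation}\label{equ-shift}
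\frac1{2\pi}\int_\T e^{in\theta-is\cos(\theta-\alpha)}\,d\theta
=e^{in(\alpha-\frac\pi2)}J_n(s),\quad\forall\,\alpha\in\R.
\end{equation}
We normalize the kernel of the DS as
\[
K(x,s):=\frac1{(2\pi)^4}\int_{\T^4}
e^{ix\cdot\xi+is\omega(\xi)^2/2}\,d\xi,\quad (x,s)\in\Z^4\times\R.
\]
The symbol of $\Delta$ is $-\omega^2$, and $\omega^2/2=4-\sum_j\cos\xi_j$.
Hence, using \eqref{equ-shift} with $\alpha=0$,
\begin{equation}\label{equ-K}
2i\,\partial_sK=\Delta K\qquad\mbox{and}\qquad
|K(x,s)|=\prod_{j=1}^4|J_{x_j}(s)|\le1.
\end{equation}

We need two classical facts, see \cite[Theorem 7.31.2]{Sz75} and
\cite[Chapter III, \S2]{St70}. We recall their standard proofs. All square
roots are principal.

\begin{lemma}\label{lem-classical}
{\rm(a)} For $s>0$, we have $|J_0(s)|\le s^{-1/2}$.

{\rm(b)} If $\Re a>0$ and $\Re b\ge0$, then
\begin{equation}\label{equ-sub}
\int_0^\infty e^{-\frac12(as+b/s)}\,\frac{ds}{\sqrt s}
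=\sqrt{2\pi}\;\frac{e^{-\sqrt a\sqrt b}}{\sqrt a}.
\end{equation}
\end{lemma}

\begin{proof}
(a) In $J_0(s)=\frac1\pi\int_{-1}^1e^{isz}(1-z^2)^{-1/2}\,dz$, move the path
to the two rays $z=\pm1+ir$, $r>0$. There $|1-z^2|\ge2r$, so
\[
|J_0(s)|\le\frac2\pi\int_0^\infty\frac{e^{-sr}}{\sqrt{2r}}\,dr
=\sqrt{\frac2{\pi s}}.
\]

(b) For $a,b>0$, substitute $z=\sqrt{as}-\sqrt{b/s}$ in
$\int_\R e^{-z^2/2}\,dz=\sqrt{2\pi}$ to get
\[
\frac12\int_0^\infty e^{-\frac12(as+b/s)}
\big(\sqrt a\,s^{-\frac12}+\sqrt b\,s^{-\frac32}\big)\,ds
=\sqrt{2\pi}\,e^{-\sqrt{ab}}.
\]
The map $s\mapsto b/(as)$ exchanges the two terms on the left, which proves
\eqref{equ-sub} in this case. The identity extends to $\Re a,\Re b>0$ by
analytic continuation, and to $\Re b=0$ by dominated convergence.
\end{proof}

\subsection{A uniform estimate}\label{ssec-uni}
For $s>0$ and $t\ge1$, we set
\[
w_t(s):=\frac{s}{(s^2+t^2)^{3/4}}.
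\]

\begin{prop}\label{prop-uniform}
For all $x\in\Z^4$ and $t\ge1$,
\[
\int_0^\infty|K(x,s)|\,w_t(s)\,ds\le\int_0^\infty J_0(s)^4\,w_t(s)\,ds
\le t^{-\frac32}\Big(\log t+\frac76\Big).
\]
\end{prop}

\begin{proof}
Let $\nu(\theta)=(\cos\theta,\sin\theta)$ and
\[
E_n(y):=\frac1{2\pi}\int_\T e^{in\theta-iy\cdot\nu(\theta)}\,d\theta,
\quad y\in\R^2,\ n\in\Z.
\]
By \eqref{equ-shift}, $|E_n(y)|=|J_n(|y|)|$. Fix $\lambda>0$. We write
$|E_n|^4=E_n^2\,\overline{E_n}^{\,2}$ as an integral over $\T^4$ and compute
the Gaussian integral in $y$:
\begin{align*}
2\pi\int_0^\infty J_n(s)^4e^{-\lambda s^2}s\,ds
&=\int_{\R^2}|E_n(y)|^4e^{-\lambda|y|^2}\,dy\\
&=\frac{\pi}{(2\pi)^4\lambda}\int_{\T^4}
e^{in(\theta_1+\theta_2-\theta_3-\theta_4)}\,
e^{-|Z(\theta)|^2/(4\lambda)}\,d\theta,
\end{align*}
where $Z(\theta)=\nu(\theta_1)+\nu(\theta_2)-\nu(\theta_3)-\nu(\theta_4)$.
The last integrand is a positive function independent of $n$, multiplied by
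a factor of modulus one which equals $1$ when $n=0$. Therefore
\[
\int_0^\infty J_n(s)^4e^{-\lambda s^2}s\,ds\le
\int_0^\infty J_0(s)^4e^{-\lambda s^2}s\,ds.
\]
Since
\[
w_t(s)=\frac1{\Gamma(3/4)}\int_0^\infty
\lambda^{-\frac14}e^{-\lambda t^2}\,e^{-\lambda s^2}s\,d\lambda,
\]
Tonelli's theorem gives
$\int_0^\infty J_n^4w_t\,ds\le\int_0^\infty J_0^4w_t\,ds$ for every $n$.
This proves the first inequality, because
$|K(x,s)|\le\frac14\sum_jJ_{x_j}(s)^4$ by \eqref{equ-K} and the inequality
of arithmetic and geometric means.

For the second one, we use $J_0(s)^4\le\min\{1,s^{-2}\}$ and
$w_t(s)\le s\max\{s,t\}^{-3/2}$:
\[
\int_0^\infty J_0^4\,w_t\,ds\le t^{-\frac32}\int_0^1s\,ds
+t^{-\frac32}\int_1^t\frac{ds}s+\int_t^\infty s^{-\frac52}\,ds
=t^{-\frac32}\Big(\log t+\frac76\Big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main-thm}}\label{sec-pf}

\subsection{Reduction to the DS}\label{ssec-red}
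By \eqref{equ-green}, $G$ is odd in $t$ and $|G(x,t)|\le|t|$. So we may
assume that $t\ge1$. Since $\omega(\xi)\ge\frac2\pi|\xi|$ on $\T^4$, the
function $1/\omega$ is integrable, and we can define
\[
W(x,t):=\frac1{(2\pi)^4}\int_{\T^4}e^{ix\cdot\xi}\,
\frac{e^{it\omega(\xi)}}{\omega(\xi)}\,d\xi.
\]
As $\omega$ is even, $G=\Im W$. Thus it is enough to show that
\begin{equation}\label{equ-goal}
|W(x,t)|\le t^{-\frac32}(8\log t+11),\quad\forall\,x\in\Z^4,\ t\ge1.
\end{equation}

\begin{lemma}\label{lem-sub}
For $x\in\Z^4$ and $t\ge1$,
\begin{equation}\label{equ-WK}
\sqrt{2\pi}\,e^{\frac{i\pi}4}\,W(x,t)
=\int_0^\infty e^{\frac{it^2}{2s}}\,K(x,s)\,\frac{ds}{\sqrt s},
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
The integral converges absolutely on $(0,t)$ because $|K|\le1$. It does so
on $(t,\infty)$ by Proposition \ref{prop-uniform}, because
$s^{-1/2}\le2w_t(s)$ there.

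For $\epsilon>0$, apply \eqref{equ-sub} with $a=\epsilon-i\omega(\xi)^2$ and
$b=-it^2$. Multiply by $(2\pi)^{-4}e^{ix\cdot\xi}$ and integrate over
$\T^4$. By Fubini's theorem,
\[
\int_0^\infty e^{-\frac{\epsilon s}2}e^{\frac{it^2}{2s}}K(x,s)\,
\frac{ds}{\sqrt s}
=\frac{\sqrt{2\pi}}{(2\pi)^4}\int_{\T^4}e^{ix\cdot\xi}\,
\frac{e^{-\sqrt a\sqrt b}}{\sqrt a}\,d\xi.
\]
Both $\sqrt a$ and $\sqrt b$ have argument in $[-\frac\pi4,0]$, so
$\Re(\sqrt a\sqrt b)\ge0$. Hence the integrand on the right has modulus at
most $1/\omega$. As $\epsilon\to0$, we have $\sqrt a\to e^{-i\pi/4}\omega$
and $\sqrt a\sqrt b\to-it\omega$. Dominated convergence on both sides yields
\eqref{equ-WK}.
\end{proof}

\subsection{Integration by parts}\label{ssec-ibp}
For $s$ much smaller than $t$, the weight $s^{-1/2}$ in \eqref{equ-WK} is
much larger than $w_t(s)$. In that range we gain from the oscillation of
$e^{it^2/(2s)}$. Fix $x\in\Z^4$ and $t\ge1$, and let
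\[
h(s):=e^{\frac{it^2}{2s}},\qquad p(s):=\frac{s^{3/2}}{s^2+t^2}.
\]
Then $2ih'=t^2s^{-2}h$, and so
\[
s^{-\frac12}h=p\,(h+2ih').
\]
We insert this into \eqref{equ-WK} and integrate by parts. There are no
boundary terms, since $|hK|\le1$ and $p(s)\to0$ as $s\to0$ and as
$s\to\infty$. Using $2i\partial_sK=\Delta K$, we obtain
\begin{equation}\label{equ-ibp}
\sqrt{2\pi}\,e^{\frac{i\pi}4}\,W(x,t)
=\int_0^\infty\Big(p(s)\,(K-\Delta K)(x,s)-2ip'(s)K(x,s)\Big)h(s)\,ds.
\end{equation}

Now we take absolute values. The expression
\[
(K-\Delta K)(x,s)=9K(x,s)-\sum_{y\sim x}K(y,s)
\]
has coefficients whose absolute values add up to $17$. Moreover,
\[
p\le w_t\qquad\mbox{and}\qquad
2|p'(s)|=\frac{p(s)}s\left|3-\frac{4s^2}{s^2+t^2}\right|\le\frac{3p(s)}s.
\]
In particular, $2|p'(s)|\le3w_t(s)$ for $s\ge1$, and
$2|p'(s)|\le3s^{1/2}t^{-2}$ for $s\le1$. By \eqref{equ-ibp}, \eqref{equ-K}
and Proposition \ref{prop-uniform},
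\begin{equation}\label{equ-final}
\begin{aligned}
\sqrt{2\pi}\,|W(x,t)|
&\le(17+3)\sup_{y\in\Z^4}\int_0^\infty|K(y,s)|\,w_t(s)\,ds
+3t^{-2}\int_0^1s^{\frac12}\,ds\\
&\le20\,t^{-\frac32}\Big(\log t+\frac76\Big)+2t^{-2}
\le t^{-\frac32}(20\log t+26).
\end{aligned}
\end{equation}
Since $\sqrt{2\pi}>\frac52$, this gives \eqref{equ-goal}, and Theorem
\ref{main-thm} is proved.\qed

\section{The DKG and the half-wave kernel}\label{sec-mass}

\begin{proof}[Proof of Theorem \ref{thm-mass}]
Let $W_m$ and $K_m$ be defined as $W$ and $K$, with $\omega_m$ in place of
$\omega$. Then $K_m=e^{ism^2/2}K$, so
\[
|K_m|=|K|\qquad\mbox{and}\qquad 2i\,\partial_sK_m=(\Delta-m^2)K_m.
\]
Since $1/\omega_m\le1/\omega$, Lemma \ref{lem-sub} holds for $W_m$ and $K_m$
with the same proof. The only change in Section \ref{ssec-ibp} is that
$\Delta$ becomes $\Delta-m^2$, so that $17$ becomes $17+m^2$ in
\eqref{equ-final}. Therefore
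\[
|W_m(x,t)|\le\Big(1+\frac{m^2}{20}\Big)\,t^{-\frac32}(8\log t+11),
\quad\forall\,x\in\Z^4,\ t\ge1.
\]
We also have $W_m(x,-t)=\overline{W_m(x,t)}$ and
$|W_m|\le\|1/\omega\|_{L^1(\T^4)}$. This proves the case $k=1$.

For $k=0$, write
\[
\omega_m=\sqrt{8+m^2}\,\sqrt{1-P},\quad\mbox{with}\quad
P(\xi)=\frac2{8+m^2}\sum_{j=1}^4\cos\xi_j.
\]
The Fourier coefficients of $P$, and hence of each power of $P$, have $l^1$
norm at most $1$. The absolute values of the Taylor coefficients of
$\sqrt{1-z}$ add up to $2$. It follows that
$\omega_m(\xi)=\sum_{y\in\Z^4}c_ye^{iy\cdot\xi}$ with
$\sum_y|c_y|\le2\sqrt{8+m^2}$. Consequently
\[
\frac1{(2\pi)^4}\left|\int_{\T^4}e^{ix\cdot\xi+it\omega_m(\xi)}\,d\xi\right|
=\Big|\sum_{y\in\Z^4}c_yW_m(x+y,t)\Big|
\le2\sqrt{8+m^2}\,\sup_{y\in\Z^4}|W_m(y,t)|,
\]
and the case $k=0$ follows from the case $k=1$.
\end{proof}

\end{document}
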